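\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pp}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Optimal bounds for the functional calculus\\ for noncommuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the optimal continuity constants of the slice-monogenic functional calculus on Hilbert modules over the Clifford algebra $\rr_n$, for every $n\geq2$. The best constant in $\|f(T)\|\leq C\sup|f|$ is $2^{1+n/2}$ when the supremum is taken over the numerical range of $T$, and $2^{n/2}$ when $T$ is a contraction and the supremum is taken over the unit ball. Both constants are approached by $n$-tuples of real matrices, and the first estimate extends to closed operators. We also show that a universal estimate holds on the nonconvex quaternionic numerical range, with best constant between $4$ and $8$.
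\end{abstract}

\section{Introduction}

In \cite{css} Colombo, Sabadini and Struppa constructed a functional calculus for $n$-tuples of operators which need not commute, now called the $S$-functional calculus. Their main theorem says that it agrees with the Riesz-Dunford calculus for $n=1$, is a right module homomorphism, is multiplicative on power series with real coefficients, and is continuous in the function and in the operator. The algebraic part of this theorem has been developed much further: see \cite{book,acgs} for the product rule, \cite{cgks} for general Clifford operators and \cite{g1} for closed operators. The continuity statement comes with no constant. In the later $H^\infty$ theory \cite{ms,cms} the bounds depend on resolvent estimates and quadratic estimates for the given operator, and we know of no optimal constant for Clifford-valued functions when $n\geq2$.

Let $\rr_n$ be the real Clifford algebra with units $e_1,\ldots,e_n$. The tuple $(T_1,\ldots,T_n)$ is encoded in the operator $T=\sum_jT_je_j$, and the calculus sends a polynomial $f(x)=\sum_mx^ma_m$, $a_m\in\rr_n$, to
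$$
f(T)=\sum_mT^ma_m .
$$
The coefficients do not commute with $T$, and one would like to know exactly what this costs. For a single operator on a complex Hilbert space there are two optimal estimates. One is von Neumann's inequality for contractions, with constant $1$. The other was conjectured by Crouzeix and, after the bounds in \cite{cr,cp}, was proved by Jin \cite{jin} and by Lorist and Schwenninger \cite{ls}:

\begin{theorem}\label{crouzeix}
If $Z$ is a bounded operator on a complex Hilbert space with numerical range $w(Z)$, then $\|p(Z)\|\leq2\sup_{w(Z)}|p|$ for every complex polynomial $p$.
\end{theorem}

Versions for rows and columns of functions are due to \AA hag, Czy\.z and Virtanen \cite{acv}, and the matrix-valued version is in \cite{oai}. For quaternionic matrices, that is for $n=2$, Krishna \cite{kr} asked whether a universal constant exists on the quaternionic numerical range, and conjectured that it equals $4$.

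Here we put the continuity statement of \cite{css} in optimal form on Hilbert modules. Writing $W(T)$ for the numerical range (Definition \ref{defW}), we prove for all $n\geq2$ that
\begin{equation}\label{intro}
\|f(T)\|\leq2^{1+n/2}\sup_{W(T)}|f|,\qquad
\|f(T)\|\leq2^{n/2}\sup_{|x|\leq1}|f(x)|\quad\hbox{if }\|T\|\leq1,
\end{equation}
and that {\it neither constant can be lowered}. Theorem \ref{crouzeix}, applied to each component of $f$, would give $2^{1+n}$. The upper bounds in (\ref{intro}) follow rather quickly from row inequalities such as that of \cite{acv}; the main new point is their optimality. It rests on the observation that, if $\gamma_1,\ldots,\gamma_n$ is a second system of Clifford units, then the operators $\gamma_je_j$ commute, and multiplication by the basis elements of $\rr_n$ permutes their joint eigenspaces. We place on each eigenspace a distant translate of an almost extremal matrix for a strip. Such matrices were found by Putinar and Tsikalas \cite{pt}, following an example of Tsikalas \cite{ts} for the annulus.

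The set $W(T)$ is convex, while the quaternionic numerical range in general is not. For $n=2$, (\ref{intro}) gives the conjectured constant $4$ on its convex hull, and our examples show that Krishna's constant is at least $4$. By means of a reverse Cauchy-Schwarz inequality we prove that it is at most $8$. This answers the question of existence. We do not decide whether the value on the nonconvex set is exactly $4$.

The paper is organized as follows. Section 2 fixes the notation for slice monogenic functions. In Section 3 we prove the estimates (\ref{intro}), a Lipschitz estimate in $T$, the optimality of the constants and the quaternionic theorem. Section 4 deals with unbounded operators.

\section{Slice monogenic functions}

Throughout, $n\geq2$ and $e_je_k+e_ke_j=-2\delta_{jk}$. The products $e_A$, $A\subseteq\{1,\ldots,n\}$, form an orthonormal basis of $\rr_n$, and $|\cdot|$ is the corresponding Euclidean norm. We identify $\rr^{n+1}$ with the paravectors $x_0+\sum_jx_je_j$, write $\sph$ for the set of unit $1$-vectors, and set $L_I=\rr+I\rr$ for $I\in\sph$. Multiplication on either side by $e_A$ or by a unit paravector is an isometry, and multiplication by $I\in\sph$ is skew-symmetric.

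Let $\cc_n=\cc\otimes_\rr\rr_n$. For $c=a+ib$ with $a,b\in\rr_n$, and $I\in\sph$, we put
$$
c^\sharp=a-ib,\qquad c_I=a+Ib .
$$
Then $(c^\sharp)_I=c_{-I}$, and $(\lambda c)_I=\lambda_Ic_I$ for $\lambda\in\cc$. If $D\subseteq\cc$ is symmetric about the real axis, we set $[D]=\{z_I:z\in D,\ I\in\sph\}$. For a scalar function $G$ we write $G^\sharp(z)=\overline{G(\bar z)}$.

\begin{definition}
Let $D\subseteq\cc$ be open and symmetric. A function $f:[D]\to\rr_n$ is s-monogenic if $f(z_I)=F(z)_I$ for a holomorphic function $F:D\to\cc_n$ with $F(\bar z)=F(z)^\sharp$. We call $F$ the stem of $f$, and write $F=\sum_AF_Ae_A$ with $F_A=F_A^\sharp$ scalar.
\end{definition}

\begin{remark}{\rm
This is the definition of \cite{gp}. For convex $D$ it is equivalent to the one in \cite{css}, by the representation formula \cite{book}. The stem of $\sum_mx^ma_m$ is $\sum_mz^ma_m$.}
\end{remark}

\begin{proposition}
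If $f$ has stem $F$, then for all $z\in D$ and $I\in\sph$
\begin{equation}\label{par}
\sum_A|F_A(z)|^2=\tfrac12\big(|f(z_I)|^2+|f(\bar z_I)|^2\big).
\end{equation}
Given finitely many entire functions $G_k$ and elements $c_k\in\cc_n$ with $|(c_k)_I|=1$ for all $I\in\sph$, the function
\begin{equation}\label{test}
F=\sum_k\big(G_kc_k+G_k^\sharp c_k^\sharp\big)
\end{equation}
is the stem of a function $f$ with $|f(z_I)|\leq\sum_k\big(|G_k(z)|+|G_k^\sharp(z)|\big)$.
\end{proposition}
\begin{proof}
If $F(z)=a+ib$, the left side of (\ref{par}) is $|a|^2+|b|^2$, and (\ref{par}) is the parallelogram law for $a\pm Ib$. The second assertion follows from $|(\lambda c)_I|=|\lambda|\,|c_I|$ and $(c^\sharp)_I=c_{-I}$.
\end{proof}

\section{Optimal bounds for bounded operators}

Let $V$ be a real Hilbert space. We give $V_n=V\otimes\rr_n$ the real inner product $\langle v,v'\rangle=\sum_A\langle v_A,v'_A\rangle$. The set $\mathcal B_n(V_n)$ consists of the bounded right linear operators $T=\sum_AT_Ae_A$, and $\|T\|$ always denotes the operator norm. An element of $\rr_n$ in a product of operators acts by left multiplication. Put $Q_s=T^2-2\re[s]T+|s|^2\mathcal I$. The $S$-spectrum $\sigma_S(T)$ is the set of $s\in\rr^{n+1}$ for which $Q_s$ is not invertible. For $f$ s-monogenic near $\sigma_S(T)$ one sets \cite{css,cgks}
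\begin{equation}\label{FC}
f(T)=\frac1{2\pi}\int_{\pp(U\cap L_I)}\big(Q_s^{-1}\bar s-TQ_s^{-1}\big)\,ds_I\,f(s),\qquad ds_I=-ds\,I .
\end{equation}
Here $U=[D]\supset\sigma_S(T)$, the set $D$ is bounded with piecewise smooth boundary, and $f$ is s-monogenic near $\overline U$. If $f(x)=\sum_mx^ma_m$ is entire, then $f(T)=\sum_mT^ma_m$.

\subsection{The numerical range}

Fix $I\in\sph$. With $iv:=vI$ and $(v,v')=\langle v,v'\rangle+i\langle v,v'I\rangle$, the module $V_n$ becomes a complex Hilbert space on which $T$ is complex linear.

\begin{definition}\label{defW}
Let $w(T)=\{(Tv,v):\|v\|=1\}\subseteq\cc$. The numerical range of $T$ is $W(T)=[w(T)]\subseteq\rr^{n+1}$.
\end{definition}

Formula (\ref{dec}) below is essentially known, see \cite{g2} for the quaternionic case.

\begin{proposition}\label{basic}
The set $w(T)$ is convex, symmetric and independent of $I$, and $\sigma_S(T)\subseteq\overline{W(T)}$. If $f$ is s-monogenic near $\overline{W(T)}$, then
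\begin{equation}\label{dec}
f(T)v=\sum_AF_A(T)(e_Av),
\end{equation}
where $F_A(T)$ is given by the Riesz-Dunford calculus of the complex linear operator $T$.
\end{proposition}
\begin{proof}
Convexity is the Toeplitz-Hausdorff theorem. For $I'\in\sph$ there is $p\in\sph$ with $Ip=pI'$: take $p=(I+I')/|I+I'|$ if $I'\neq-I$, and $p\perp I$ otherwise. The isometry $v\mapsto vp$ commutes with $T$ and intertwines the two complex structures. So $w(T)$ does not depend on $I$, and the choice $I'=-I$ gives its symmetry. For $s=z_I$ we have $Q_s=(T-z)(T-\bar z)$, which is invertible if $z\notin\overline{w(T)}$.

By right linearity of (\ref{FC}) in $f$, it is enough to prove (\ref{dec}) when the stem $F$ is scalar. The contour is symmetric, $Q_s=Q_{\bar s}$, and each of the $L_I$-valued measures $\bar s\,ds_If(s)$ and $ds_If(s)$ takes conjugate values at conjugate points. Hence only their real parts contribute to (\ref{FC}), and we may let them act on the right instead of the left. The integral then becomes
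$$
\frac1{2\pi i}\int_{\pp D}(\bar z-T)Q_{z_I}^{-1}F(z)\,dz=\frac1{2\pi i}\int_{\pp D}(z-T)^{-1}F(z)\,dz. \qedhere
$$
\end{proof}

\subsection{Continuity of the functional calculus}

Let $Z$ be a complex matrix. Let $\Omega\subset\cc$ be a bounded open set which contains the spectrum of $Z$ and is bounded by finitely many segments and circular arcs. With $\nu$ the outer unit normal and $d\ell$ the arc length, the double layer potential of \cite{dd} is
$$
P(z)=\frac1{2\pi}\Big(\nu(z)(z-Z)^{-1}+\overline{\nu(z)}(\bar z-Z^*)^{-1}\Big),\qquad \int_{\pp\Omega}P\,d\ell=2 .
$$
For $\kappa=0$ the next result is the row inequality of \cite{acv}. We also need the scalar correction $\kappa$, a device from \cite{cg}. The proof is the argument of \cite{ls}, carried out on products of several functions.

\begin{proposition}\label{row}
Let $\kappa\geq0$ be a bounded measurable function on $\pp\Omega$ with $P+\kappa\geq0$, and put $\varrho=2+\int\kappa\,d\ell$. If $h_1,\ldots,h_N$ are holomorphic near $\overline\Omega$ and $\sum_k|h_k|^2\leq1$ on $\overline\Omega$, then for all vectors $v_k$
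$$
\Big\|\sum_kh_k(Z)v_k\Big\|\leq\varrho\Big(\sum_k\|v_k\|^2\Big)^{1/2}.
$$
\end{proposition}
\begin{proof}
The hypotheses are preserved if we pass to $Z^*$, $h_k^\sharp$ and the reflection of $\Omega$. By duality it suffices to show that $t:=\|\sum_kh_k(Z)^*h_k(Z)\|^{1/2}\leq\varrho$. Suppose that $t>\varrho$, and let $x$ be a unit vector with $\sum_kh_k(Z)^*h_k(Z)x=t^2x$.

The formula $Yv=((P+\kappa)/\varrho)^{1/2}v$ defines an isometry into the vector-valued space $L^2(\pp\Omega)$. For $h$ holomorphic near $\overline\Omega$, the matrix
$$
C(h):=\varrho\,Y^*\bar hY-h(Z)^*=\frac1{2\pi i}\int_{\pp\Omega}\overline{h(z)}(z-Z)^{-1}dz+\int_{\pp\Omega}\bar h\kappa\,d\ell
$$
commutes with every function of $Z$. For a word $\alpha=(k_1,\ldots,k_m)$ let $h_\alpha=h_{k_1}\cdots h_{k_m}$, so that $\sum_{|\alpha|=m}|h_\alpha|^2\leq1$. Set
$$
b_m=\re\sum_{|\alpha|=m}\big(C(h_\alpha)x,h_\alpha(Z)^*x\big),\qquad
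u=\sum_k\bar h_kYh_k(Z)x-tYx .
$$
The sequence $b_m$ is bounded, by Minkowski's inequality applied to the integrals for $C(h_\alpha)$ and $h_\alpha(Z)$. The definitions give
$$
\sum_kC(h_\alpha h_k)h_k(Z)x=\varrho\,Y^*\bar h_\alpha u+tC(h_\alpha)x-t(t-1)h_\alpha(Z)^*x .
$$
Take the inner product with $h_\alpha(Z)^*x$ and sum over $|\alpha|=m$. By commutativity the real part of the left side is $b_{m+1}$. Completing the square we get
$$
tb_m-b_{m+1}=\sum_{|\alpha|=m}\Big(t(t-1)\|h_\alpha(Z)^*x\|^2-\varrho\re\big(Y^*\bar h_\alpha u,h_\alpha(Z)^*x\big)\Big)
\geq-\frac{\varrho^2\|u\|^2}{4t(t-1)} .
$$
Multiplying by $t^{1-m}$ and summing over $m\geq1$ yields $tb_1\geq-\varrho^2\|u\|^2/(4(t-1)^2)$.

On the other hand, the first sum in $u$ has norm at most $t$ by the Cauchy-Schwarz inequality, and its inner product with $Yx$ has real part $(b_1+t^2)/\varrho$. Therefore
$$
\|u\|^2\leq2t^2-\frac{2t}\varrho(b_1+t^2)\leq2t^2\Big(1-\frac t\varrho\Big)+\frac{\varrho}{2(t-1)^2}\|u\|^2 .
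$$
Since $t>\varrho\geq2$, the first term on the right is negative and $\varrho\leq2(t-1)^2$. This is a contradiction.
\end{proof}

We shall use two standard lower bounds for $P$. Write $v=(z-Z)y$ and $\nu=\nu(z)$. If $w(Z)$ lies in the half-plane $\{z':\re\bar\nu(z-z')\geq0\}$, then $P(z)\geq0$, because $\pi(P(z)v,v)=\re\bar\nu((z-Z)y,y)$. Next, call a disc with center $c$ and radius $r$ {\it exterior} for $Z$ if $\|(Z-c)y\|\geq r\|y\|$ for all $y$. If $c=z+r\nu$, this reads $\|v+r\nu y\|\geq r\|y\|$, and expanding the square gives
\begin{equation}\label{ext}
P(z)\geq-\frac1{2\pi r}.
\end{equation}

\begin{theorem}\label{main}
Let $T\in\mathcal B_n(V_n)$.
\begin{enumerate}
\item If $f$ is s-monogenic near $\overline{W(T)}$, then $\|f(T)\|\leq2^{1+n/2}\sup_{W(T)}|f|$.
\item If $\|T\|\leq1$ and $f$ is s-monogenic near the closed unit ball, then $\|f(T)\|\leq2^{n/2}\sup_{|x|\leq1}|f(x)|$.
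\end{enumerate}
\end{theorem}
\begin{proof}
Apply Proposition \ref{row} with $\kappa=0$ to convex polygons shrinking to $w(Z)$. For functions holomorphic near $w(Z)$ this gives
\begin{equation}\label{row2}
\Big\|\sum_kh_k(Z)v_k\Big\|\leq2\sup_{w(Z)}\Big(\sum_k|h_k|^2\Big)^{1/2}\Big(\sum_k\|v_k\|^2\Big)^{1/2}.
\end{equation}
The same holds for $T$ in place of $Z$. Indeed, for polynomials of degree at most $d$ we compress $T$ to the span of the vectors $T^jv_k$, $j\leq d$, and the general case follows from Runge's theorem. Now use (\ref{dec}), (\ref{par}) and $\sum_A\|e_Av\|^2=2^n\|v\|^2$ to obtain 1.

If $T$ is a contraction, its unitary dilation \cite{paulsen} and the spectral theorem give (\ref{row2}) with constant $1$ and with the closed unit disc in place of $w(Z)$. This proves 2 in the same way.
\end{proof}

Continuity in the operator can also be made uniform.

\begin{theorem}
Let $K\subset\cc$ be compact, convex and symmetric, and let $K_\delta$ be its closed $\delta$-neighborhood. If $W(T),W(T')\subseteq[K]$ and $f$ is s-monogenic near $[K_\delta]$, then
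$$
\|f(T)-f(T')\|\leq\frac{2^{n/2}}\delta\,\|T-T'\|\sup_{[K_\delta]}|f| .
$$
\end{theorem}
\begin{proof}
Assume $T\neq T'$, set $t=2\delta/\|T-T'\|$, and consider on $(V\oplus V)_n$ the operator
$$
\widetilde T=\begin{bmatrix}T&t(T-T')\\0&T'\end{bmatrix}
=\begin{bmatrix}1&-t\\0&1\end{bmatrix}\begin{bmatrix}T&0\\0&T'\end{bmatrix}\begin{bmatrix}1&t\\0&1\end{bmatrix}.
$$
The similarity is real, so the upper right entry of $f(\widetilde T)$ is $t(f(T)-f(T'))$. The upper right entry of $\widetilde T$ has norm $2\delta$, so $w(\widetilde T)\subseteq K_\delta$. Apply Theorem \ref{main} to $\widetilde T$.
\end{proof}

\begin{remark}{\rm
The Hilbert structure cannot be dropped. If $V=\ell^1$ and $T=T_0$ is the shift, then $\|f(T)\|=\sum_m|a_m|$ for polynomials with real coefficients, and this is not controlled by $\sup_{|x|\leq1}|f(x)|$.}
\end{remark}

\subsection{Optimality of the constants}

Let $\Sigma=\{z\in\cc:|\im z|\leq1\}$. That the constant $2$ is optimal for $\Sigma$ was shown in \cite{pt}, by a continuous analogue of the shifts of \cite{ts}. We prove the version that we need.

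\begin{proposition}\label{strip}
For every $\varepsilon>0$ there are a complex matrix $B$ with $\|B-B^*\|\leq2$ and an even entire function $g=g^\sharp$ such that $|g|\leq1$ on $\Sigma$, $\|g(B)\|>2-\varepsilon$, and $g(z)\to0$ as $|\re z|\to\infty$, uniformly in every horizontal strip.
\end{proposition}
\begin{proof}
On $L^2(\rr/2L\mathbb Z)$ let $\mathsf D=-i\,d/dx$. Let $b$ and $\phi$ be the multiplications by ${\rm sgn}\,x$ and $e^{|x|}$, for $|x|\leq L$. Then $B_\infty:=\mathsf D+ib=\phi\mathsf D\phi^{-1}$. Both $e^{iL\mathsf D}$ and $e^{-iL\mathsf D}$ equal the translation $\tau$ by $L$. Hence $\cos(LB_\infty)=\phi\tau\phi^{-1}$. This is $\tau$ followed by multiplication by $e^{2|x|-L}$, so it has norm $e^L$.

Let $\Pi_k$ be the projection onto the trigonometric polynomials of degree at most $k$, and let $B_k$ be the compression of $B_\infty$ to this space. Then $\|B_k-B_k^*\|\leq2$. The projections $\Pi_k$ commute with $\mathsf D$ and tend strongly to the identity. So the Dyson series of $e^{itB_k}\Pi_k$ in powers of $b$ converges strongly, term by term, to that of $e^{itB_\infty}$, and its $j$-th term has norm at most $|t|^j/j!$. It follows that $\liminf_k\|\cos(LB_k)\|\geq e^L$.

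We have $|\cos Lz|\leq\cosh L$ on $\Sigma$, and $e^L/\cosh L\to2$. Take $L$ large, then $B=B_k$ with $k$ large, and finally $g(z)=e^{-\delta(z^2+1)}\cos(Lz)/\cosh L$ with $\delta>0$ small.
\end{proof}

Consider the complex Hilbert space $\G=\cc_n\otimes_\rr\rr_n$. Let $\gamma_j$ be left multiplication by $e_j$ on the first factor. The elements of $\rr_n$ act by left multiplication on the second factor, and we extend this action complex linearly to $\cc_n$. The operators
$$
\Gamma_j=\gamma_je_j,\qquad j=1,\ldots,n,
$$
are commuting self-adjoint involutions. So $\G$ is the orthogonal sum of the spaces $\G_\mu$, $\mu\in\{\pm1\}^n$, on which $\Gamma_j=\mu_j$ for all $j$.

\begin{proposition}\label{gadget}
There are a unit vector $\zeta\in\G$, a set $\mathcal M\subseteq\{\pm1\}^n$ and elements $c_\mu\in\cc_n$, $\mu\in\mathcal M$, such that:
\begin{itemize}
\item[(i)] $c_\mu\zeta$ and $c_\mu^\sharp\zeta$ belong to $\G_\mu$, and $\sum_\mu\|c_\mu\zeta\|^2=2^n$;
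\item[(ii)] $|(c_\mu)_I|=1$ for all $I\in\sph$;
\item[(iii)] $c_\mu\in\rr_n$ if $n$ is even, and $\mathcal M\cap(-\mathcal M)=\emptyset$ if $n$ is odd.
\end{itemize}
\end{proposition}
\begin{proof}
Take a unit vector $\zeta$ in a nonzero space $\G_{\mu^0}$. If $|A|$ is even, $e_A$ anticommutes with $\Gamma_j$ for $j\in A$ and commutes with the other $\Gamma_j$. If $|A|$ is odd, the same holds with the complement $A^c$ in place of $A$. Hence $e_A\zeta\in\G_{\mu^A}$, where $\mu^A$ arises from $\mu^0$ by changing the signs on $A$ or on $A^c$, respectively.

If $n$ is even, $A\mapsto\mu^A$ is a bijection onto $\mathcal M=\{\pm1\}^n$, and we take $c_{\mu^A}=e_A$.

If $n$ is odd, let $\mathcal M=\{\mu^A:|A|\hbox{ even}\}$. This set has $2^{n-1}$ elements and is disjoint from $-\mathcal M$. The element $\omega=e_1\cdots e_n$ is central and $\omega^2=\pm1$. We can therefore choose $\zeta$ so that also $\theta\omega\zeta=\zeta$ for some $\theta\in\{\pm1,\pm i\}$. Put
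$$
c_{\mu^A}=2^{-1/2}(1+\theta\omega)e_A .
$$
Then $c_{\mu^A}\zeta=\sqrt2\,e_A\zeta$, and $c_{\mu^A}^\sharp\zeta$ is either the same vector or $0$. This gives (i). Finally $(c_{\mu^A})_I=2^{-1/2}(1+\theta_I\omega)e_A$, where $\theta_I\omega$ has norm $1$ and is of degree $n$ or $n-1$. It is orthogonal to $1$, and (ii) follows.
\end{proof}

\begin{theorem}\label{sharp}
For every $n\geq2$ both constants in Theorem \ref{main} are the best possible. This remains true if $f$ is restricted to polynomials and $T$ to operators $\sum_{j=1}^nT_je_j$ whose components are real matrices.
\end{theorem}
\begin{proof}
Given a finite-dimensional complex Hilbert space $E$, we take $V=E\otimes_\rr\rr_n$, regarded as a real Hilbert space. Then $V_n=E\otimes_\cc\G$. For complex linear maps $X_j$ on $E$, the operator $T=\sum_jX_j\otimes\Gamma_j$ has the required form, with $T_j=X_j\otimes\gamma_j$. In this proof $i$ acts on $V_n$ through the complex structure of $E$. If $f$ has a stem $\sum_kG_kc_k$ with $G_k$ entire, comparison of Taylor coefficients gives $f(T)=\sum_kG_k(T)c_k$. It suffices to find entire functions $f$, since they can be replaced by their Taylor polynomials.

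{\it The first constant.} Let $B$ and $g$ be as in Proposition \ref{strip}. Let $E$ be the space on which $B$ acts, and let $y$ be a unit vector with $\|g(B)y\|>2-\varepsilon$. For $R>0$ put
$$
X=B\otimes\Gamma_1+R\sum_{j=1}^n2^j\,\Gamma_j,\qquad r_\mu=\sum_{j=1}^n2^j\mu_j .
$$
The $r_\mu$ are distinct nonzero integers, $r_{-\mu}=-r_\mu$, and $X$ acts on $E\otimes\G_\mu$ as $\mu_1B+Rr_\mu$. Moreover $\|X-X^*\|\leq2$.

Let $n$ be even. Take $T=X$ and $F(z)=\sum_{\mu\in\mathcal M}g(z-Rr_\mu)c_\mu$, which is a stem by (iii). The skew-symmetric part of $T$ has norm at most $1$, so $w(T)\subseteq\Sigma$. For $z\in\Sigma$ we have, uniformly as $R\to\infty$,
$$
|f(z_I)|\leq\sum_\mu|g(z-Rr_\mu)|\leq1+o(1),
$$
since $\re z$ is at distance less than $R/2$ from at most one of the points $Rr_\mu$. Since $g$ is even, (i) gives
\begin{equation}\label{out}
f(T)(y\otimes\zeta)=g(B)y\otimes\sum_\mu c_\mu\zeta .
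\end{equation}
The vectors $c_\mu\zeta$ are orthogonal, so the norm of (\ref{out}) exceeds $(2-\varepsilon)2^{n/2}$.

Let $n$ be odd. Take $T=iX$. Its symmetric part has norm at most $1$, so $w(T)\subseteq i\Sigma$. Define $F$ by (\ref{test}) with
$$
G_\mu(z)=g(-iz-Rr_\mu),\qquad\hbox{so that}\qquad G_\mu^\sharp(z)=g(-iz+Rr_\mu).
$$
By (iii) the numbers $\pm r_\mu$, $\mu\in\mathcal M$, are all distinct. Hence again $\sup_{W(T)}|f|\leq1+o(1)$. On $E\otimes\G_\mu$ we have $G_\mu(T)=g(B)$ and $G_\mu^\sharp(T)=g(\mu_1B+2Rr_\mu)\to0$. So (\ref{out}) holds up to an error which tends to $0$. In both cases we let $R\to\infty$ and then $\varepsilon\to0$.

{\it The second constant.} Let $m\geq n$ be odd, and let $E=\cc^m$, with matrix units $E_{jk}$ indexed modulo $m$. Put
$$
u_k=\cos(2^{-k})\Gamma_1+i\sin(2^{-k})\Gamma_k\quad(1\leq k\leq n),\qquad u_k=\Gamma_1\quad(n<k\leq m),
$$
and $T=\sum_kE_{k+1,k}\otimes u_k$. For $k\leq n$, $u_k$ acts on $\G_\mu$ as the scalar $\mu_1\exp(i2^{-k}\mu_1\mu_k)$. Thus $T$ is unitary, and $T^m$ acts on $E\otimes\G_\mu$ as
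$$
\tau_\mu=\mu_1\exp\Big(i\sum_{k=1}^n2^{-k}\mu_1\mu_k\Big).
$$
The sum lies in $(0,1)$ and determines the products $\mu_1\mu_k$. Hence the $2^{n+1}$ numbers $\tau_\mu,\bar\tau_\mu$ are distinct. Define $F$ by (\ref{test}) with $G_\mu(z)=\big((1+\bar\tau_\mu z^m)/2\big)^l$, and let $l\to\infty$. The functions $|G_\mu|$ and $|G_\mu^\sharp|$ are at most $1$ on the closed unit disc, and they tend uniformly to $0$ away from distinct values of $z^m$. So $\sup_{|x|\leq1}|f(x)|\leq1+o(1)$. On $E\otimes\G_\mu$ we have $G_\mu(T)=1$ and $G_\mu^\sharp(T)\to0$. For a unit vector $y$, therefore, $f(T)(y\otimes\zeta)$ tends to $y\otimes\sum_\mu c_\mu\zeta$, which has norm $2^{n/2}$.
\end{proof}

\begin{remark}{\rm
The exponential growth is caused by the noncommutativity of the $T_j$, and not by the choice of norm on $\rr_n$. Let $\|a\|\geq|a|$ be the operator norm of left multiplication by $a$. If we take $c_{\mu^A}=e_A$ for odd $n$ too, the examples above satisfy $\|f(x)\|\leq1+o(1)$ and give the lower bounds $2\cdot2^{\lfloor n/2\rfloor}$ and $2^{\lfloor n/2\rfloor}$.

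In contrast, let $T=\sum_jT_je_j$ be a contraction with commuting components. Then $T^2=-\sum_jT_j^2$ acts on $V$ alone. Write $F(z)=H_0(z^2)+zH_1(z^2)$. On the unit disc we have $\sup\|H_k\|\leq\sup\|F\|\leq2\sup\|f\|$. The matrix-valued von Neumann inequality \cite{paulsen} for $T^2$ then gives $\|f(T)\|\leq4\sup_{|x|\leq1}\|f(x)\|$ for all $n$.}
\end{remark}

\subsection{The quaternionic numerical range}

Let $n=2$ and $V=\rr^m$. Then $\rr_2=\hh$, and $T$ is a quaternionic matrix acting on $\hh^m$. Its quaternionic numerical range
$$
W_\hh(T)=\{v^*Tv:\|v\|=1\}
$$
is invariant under rotations of the imaginary part. It is thus determined by the compact set
$$
\Lambda=\{\re q\pm i|\im q|:q\in W_\hh(T)\}\subset\cc .
$$
Neither set need be convex. However, So and Thompson \cite{st} proved that $\Lambda^+=\Lambda\cap\{\im z\geq0\}$ is convex. The number $(Tv,v)$ corresponds to the orthogonal projection of $v^*Tv$ onto $L_I$. So every point of $w(T)$ lies on a vertical segment joining two conjugate points of $\Lambda$, and $W(T)$ lies in the convex hull of $W_\hh(T)$.

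A skew-Hermitian form on a quaternionic space of dimension two vanishes on some nonzero vector. Indeed, it can be diagonalized, and for imaginary $s\neq0$ the product $\bar qsq$ takes all imaginary values. For $m\geq2$ it follows that $\Lambda\cap\rr$ is a nonempty interval $[r_-,r_+]$. Let $h_-$ and $h_+$ be the minimum and the maximum of $\re z$ on $\Lambda$.

\begin{proposition}\label{disc}
Let $m\geq2$. The discs with diameters $[r_+,h_+]$ and $[h_-,r_-]$ are exterior for $T$.
\end{proposition}
\begin{proof}
Replacing $T$ by $-T$ exchanges the two cases, so we treat the first, assuming $r_+<h_+$. Fix $r\in(r_+,h_+)$ and put $M=T-r$. Write $v^*Mv=H(v)+S(v)$ with $H(v)$ real and $S(v)$ imaginary. Since $r>r_+$,
\begin{equation}\label{aniso}
S(v)\neq0\quad\hbox{whenever $v\neq0$ and $H(v)\geq0$.}
\end{equation}
We claim that
\begin{equation}\label{rcs}
|v^*Mu|^2\geq H(u)H(v)\quad\hbox{if }H(u)>0,\ H(v)>0 .
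\end{equation}
This is clear if $u\in v\hh$. Otherwise $u$ and $v$ span a space $N$ of dimension two. The form $S$ vanishes on a nonzero vector of $N$, so by (\ref{aniso}) the form $H$ has signature $(1,1)$ on $N$. By (\ref{aniso}) and compactness, $|S(p)|\geq c\|p\|^2$ on $\{H\geq0\}$ for some $c>0$. Hence $|S|$ attains its minimum on $N\cap\{H=1\}$ at some $p$. Choose $p'\in N$ with $H(pq_1+p'q_2)=|q_1|^2-|q_2|^2$. Then
$$
S(p+p'q)=s+2\im(\beta q)+\bar qs'q
$$
with $\beta\in\hh$, with $s,s'$ imaginary, and $s\neq0$.

Minimality says that $|S(p+p'q)|\geq(1-|q|^2)|s|$ for $|q|<1$. If $\beta\neq0$, this fails for $q=-\eta\beta^{-1}s$ with $\eta>0$ small. So $\beta=0$. If $|s'|\geq|s|$, we can solve $\bar qs'q=-s$ with $|q|\leq1$, contrary to (\ref{aniso}). So $|s'|<|s|$. In the basis $p,p'$ the form $v^*Mu$ is therefore diagonal, with entries $1+s$ and $-1+s'$, and $|-1+s'|<|1+s|$. In these coordinates
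$$
|v^*Mu|\geq|1+s|\big(|u_1||v_1|-|u_2||v_2|\big)\geq\sqrt{(|u_1|^2-|u_2|^2)(|v_1|^2-|v_2|^2)},
$$
which is (\ref{rcs}).

Now choose a unit vector $v$ with $H(v)=h_+-r=:2d$. By (\ref{rcs}), $\|Mu\|^2\geq2dH(u)$ for all $u$, the case $H(u)\leq0$ being trivial. This is the same as $\|(M-d)u\|\geq d\|u\|$. Let $r\to r_+$.
\end{proof}

\begin{theorem}\label{quat}
For every quaternionic matrix $T$ and every polynomial $f(q)=\sum_kq^ka_k$ with $a_k\in\hh$,
$$
\|f(T)\|\leq8\max_{W_\hh(T)}|f|,\qquad\|f(T)\|\leq4\max_{{\rm conv}\,W_\hh(T)}|f| .
$$
Neither inequality holds with a constant smaller than $4$.
\end{theorem}
\begin{proof}
The second inequality follows from Theorem \ref{main}. In the first example of Theorem \ref{sharp}, with $n=2$, the set $W_\hh(T)$ lies in the convex set $\{|\im q|\leq1\}$. On all of that set $|f(q)|\leq\sum_\mu|g(q-Rr_\mu)|\leq1+o(1)$. This proves the last assertion.

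It remains to prove the first inequality, which is trivial for $m=1$. Let $m\geq2$ and $\max_{W_\hh(T)}|f|<1$. By (\ref{par}), $\sum_A|F_A|^2<1$ on an open set $O\supset\Lambda$. We construct a domain inside $O$ to which Proposition \ref{row} applies.

First we show that each $z\in w(T)\setminus\Lambda$ lies in an open disc with real center which does not meet $\Lambda$. We may assume $\im z\geq0$. Since $\Lambda^+$ is compact and convex, there are $\eta>0$ and $|\nu|=1$ with $\re\bar\nu(z-b)>\eta$ for all $b\in\Lambda^+$. Some point of $\Lambda^+$ lies vertically above $z$, so $\im\nu<0$. Hence $c=z+t\nu$ is real for some $t\geq0$. The disc with center $c$ and radius $t+\eta$ contains $z$ and misses $\Lambda^+$, and by symmetry it misses $\Lambda$. Such a disc is exterior for $T$, because $\|(T-c)v\|\geq|v^*Tv-c|$ for unit $v$. It misses $[r_-,r_+]$, so it lies in $\{\re z>r_+\}$ or in $\{\re z<r_-\}$.

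Cover the compact set $w(T)\setminus O$ by finitely many of these discs. Add the two discs of Proposition \ref{disc}, omitting any of radius zero. Reduce all the radii by $\delta$. Remove the resulting closed discs from an open convex polygon which contains $w(T)$ and lies in its $\delta$-neighborhood, and call the remaining set $\Omega$. For small $\delta$ we have $\overline\Omega\subset O$. Also $\Omega$ contains the spectrum of $T$, since an open exterior disc contains no eigenvalue. On the straight part of $\pp\Omega$ we have $P\geq0$, and we put $\kappa=0$. On an arc of radius $r$ we put $\kappa=1/(2\pi r)$, in accordance with (\ref{ext}).

On a circle with real center and radius $r$ we have $d\ell/r=|dx|/|y|$, where $z=x+iy$. Let $y_\delta(x)$ be the height, above the point $x$, of the union of the reduced discs. The arcs of $\pp\Omega$ lie on the graphs of $\pm y_\delta$, so
$$
\int_{\pp\Omega}\kappa\,d\ell\leq\frac1\pi\int_J\frac{dx}{y_\delta(x)},\qquad
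J=\{x\in[h_--\delta,h_++\delta]:y_\delta(x)>0\}.
$$
Let $[a,b]$ be the diameter of one of the two added discs, after reduction. There $y_\delta(x)\geq\sqrt{(x-a)(b-x)}$, so the integral of $1/y_\delta$ over $[a,b]$ is at most $\pi$. The rest of $J$ lies within $\delta$ of the four points $r_\pm,h_\pm$. There each of the finitely many circles, whose radii stay bounded below, contributes $O(\sqrt\delta)$. Hence $\varrho\leq4+O(\sqrt\delta)$. Proposition \ref{row} and (\ref{dec}) give $\|f(T)\|\leq2\varrho$, and we let $\delta\to0$.
\end{proof}

\begin{remark}{\rm
In \cite{kr} the coefficients are written on the left; taking adjoints reduces that case to ours. Thus the constant asked for in \cite{kr} exists and lies in $[4,8]$. Its conjectured value $4$ is valid whenever $W_\hh(T)$ is convex. Whether it is valid for all $T$ remains open.}
\end{remark}

\section{Optimal bounds for unbounded operators}

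Let $T:\mathcal D(T)\subseteq V_n\to V_n$ be closed, densely defined and right linear. We define $W(T)$ as before, using unit vectors in $\mathcal D(T)$. A point $s$ lies outside $\sigma_S(T)$ if $Q_s:\mathcal D(T^2)\to V_n$ has a bounded inverse. Let $K\subset\cc$ be closed, convex and symmetric, with $W(T)\cup\sigma_S(T)\subseteq[K]$, and let $f$ be s-monogenic near $[K]$ and at infinity. Then
\begin{equation}\label{FCu}
f(T)=f(\infty)\mathcal I+\frac1{2\pi}\int_{\pp(U\cap L_I)}\big(Q_s^{-1}\bar s-TQ_s^{-1}\big)\,ds_I\,f(s).
\end{equation}
Here $U=[D]$, the open set $D\supset K$ has bounded complement and piecewise smooth boundary, and $f$ is s-monogenic near $\overline U$. In \cite{css} this formula is obtained when some real point lies outside $\sigma_S(T)$. Following \cite{g1} we take it as the definition, and no such point is required.

\begin{theorem}
Under these assumptions $\|f(T)\|\leq2^{1+n/2}\sup_{[K]}|f|$.
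\end{theorem}
\begin{proof}
For $z\in\pp D$ we have $Q_{z_I}=(T-z)(T-\bar z)=(T-\bar z)(T-z)$. So $z-T$ is bijective, with inverse $(\bar z-T)Q_{z_I}^{-1}$. The proof of Proposition \ref{basic} shows that (\ref{dec}) holds, with
$$
F_A(T)=F_A(\infty)+\frac1{2\pi i}\int_{\pp D}(z-T)^{-1}F_A(z)\,dz .
$$
Fix $v\in V_n$ and put $v_A=e_Av$. Choose increasing finite-dimensional complex subspaces $N_k\subset\mathcal D(T)$, with orthogonal projections $\Pi_k$, having two properties for every $A$. First, $\Pi_kv_A\to v_A$. Second, for each $z$ in a fixed countable dense subset of $\pp D$, the vector $(z-T)^{-1}v_A$ belongs to $N_k$ for large $k$.

The compressions $Z_k=\Pi_kT|_{N_k}$ satisfy $w(Z_k)\subseteq K$. For each $z$ in the dense subset, and $k$ large,
$$
(z-Z_k)^{-1}\Pi_kv_A=(z-T)^{-1}v_A .
$$
The resolvents $(z-Z_k)^{-1}$ are bounded by $1/{\rm dist}(z,K)$, and hence equicontinuous on $\pp D$. So the left side converges to the right side uniformly on $\pp D$. Therefore $F_A(Z_k)\Pi_kv_A\to F_A(T)v_A$. Apply (\ref{row2}) and (\ref{par}) to $Z_k$ and let $k\to\infty$.
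\end{proof}

\end{document}
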